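\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
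\newcommand{\bP}{\mathbf P}\newcommand{\bV}{\mathbf V}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bk}{\mathbf k}\newcommand{\Gm}{\mathbf G_m}\newcommand{\fF}{\mathfrak F}
\newcommand{\fm}{\mathfrak m}\newcommand{\hA}{\widehat{\cA}}\newcommand{\hB}{\widehat{\cB}}
\newcommand{\hpd}{\natural}\newcommand{\eps}{\varepsilon}
\newcommand{\Perf}{\mathrm{Perf}}\newcommand{\MF}{\mathrm{MF}}\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rank}}\newcommand{\length}{\operatorname{length}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cHom}{\mathcal H\!\mathit{om}}\newcommand{\cEnd}{\mathcal E\!\mathit{nd}}

\begin{document}

\title{Categorical cones along Lagrangian correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Perry proved that homological projective duality exchanges categorical cones. We extend this to cones along arbitrary linear Lagrangian correspondences, over a base and with no condition on ranks. This gives a quadratic duality theorem for degenerating families of quadrics, which applies to the fiber products themselves even when they meet the vertices. As an application, we remove the hypothesis on decomposable vectors from the duality theorem for smooth Gushel--Mukai varieties, answering a question of Kuznetsov and Perry. For singular Gushel--Mukai varieties we show that the same statement is false, and prove a corrected one.
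\end{abstract}

\maketitle

\section{Introduction}

This paper builds on the work \cite{KP} of Kuznetsov and Perry on categorical cones in homological projective duality (HPD). Our goals are to extend their main theorem to a class of operations containing both cones and quadratic sections, and to use the extension to complete their duality theorem for Gushel--Mukai varieties.

\subsection{Background}

HPD \cite{K-hpd,Pe} assigns to a Lefschetz category $\cA$ over $\bP(V)$ a Lefschetz category $\cA^\hpd$ over $\bP(V^\vee)$. Here $V$ is a vector bundle on a base scheme $S$. Let $V_0\subset V$ and $V_\infty\subset V^\vee$ be orthogonal subbundles, and put $\bar V=V_\infty^\perp/V_0$. For a right strong, moderate Lefschetz category $\cA$ over $\bP(\bar V)$, \cite[Theorem 1.1]{KP} gives a Lefschetz equivalence of categorical cones
\begin{equation}\label{eq:KP}
(\cC_{V_0}(\cA)/\bP(V))^\hpd\simeq\cC_{V_\infty}(\cA^\hpd)/\bP(V^\vee).
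\end{equation}
Kuznetsov and Perry apply this to a singular quadric by writing it as a cone over a smooth one. The method needs the vertex and the span of the quadric to have constant rank. It also replaces the quadric by a categorical resolution, so it describes actual fiber products only away from the vertex.

\subsection{Cones along Lagrangian correspondences}

A \emph{phase} from $V$ to $V'$ is a tuple $\Phi=(E,a,b,W)$, where $E$ is a vector bundle, $a\colon E\to V$ and $b\colon E\to V'$ are linear maps, and $W$ is a quadratic form on $E$. The ranks of $a$, $b$ and $W$ may vary over $S$. The phase is \emph{nondegenerate} if $a$, $b$ and $dW$ have no common kernel in any fiber. It is then a generating function for the Lagrangian correspondence
\begin{equation}\label{eq:Lambda}
\Lambda_\Phi=\{(ae,\xi;\,be,\xi')\mid dW(e)+a^\vee\xi=b^\vee\xi'\}
\end{equation}
from $V\oplus V^\vee$ to $V'\oplus V'^\vee$. The \emph{dual phase}, from $V^\vee$ to $V'^\vee$, is
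\[
\Phi^\hpd=\bigl(V^\vee\oplus E\oplus V'^\vee,\ \mathrm{pr}_1,\ \mathrm{pr}_3,\ W(e)-\eta(ae)+\eta'(be)\bigr).
\]
Its correspondence is $J\Lambda_\Phi J^{-1}$, where $J(x,\xi)=(-\xi,x)$.

We attach to $\cA$ an affine cone $\hA$, linear over $\bV=[V/\Gm]$, and its \emph{vertex category} $\cT(\cA)\subset\hA$ of objects supported on the zero section. The vertex category determines $\cA$ as a $\bP(V)$-linear category. The \emph{cone over $\cA$ along $\Phi$} is
\[
\cC_\Phi(\cA)=\hA\otimes_{\bV}\MF(E,W),
\]
regarded as a category over $V'$. Here $\MF(E,W)$ is the category of graded matrix factorizations generated by the zero section. The phase $(V\oplus V^\vee,\mathrm{pr}_1,\mathrm{pr}_2,\xi(x))$ similarly defines a transform $\fF$ from categories over $V$ to categories over $V^\vee$.

\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:lag}]\label{intro:main}
Let $\cA$ be a right strong, moderate Lefschetz category over $\bP(V)$.
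\begin{enumerate}
\item The transform $\fF$ extends HPD: there is an equivalence $\fF(\cT(\cA))\simeq\cT(\cA^\hpd)$.
\item For every phase $\Phi$ from $V$ to $V'$ there is an equivalence over $V'^\vee$
\[
\fF(\cC_\Phi(\cA))\simeq\cC_{\Phi^\hpd}(\cA^\hpd).
\]
\item Suppose $2$ is invertible on $S$. Then, \'etale locally on $S$, every linear Lagrangian correspondence is generated by a nondegenerate phase $\Phi$, and $\cC_\Phi(\cA)$ depends only on $\Lambda_\Phi$ and the parity of $\rk E$.
\end{enumerate}
\end{theorem}

The equivalence \eqref{eq:KP} is the case $E=V_\infty^\perp$ and $W=0$, where $\Lambda_\Phi$ is a conormal bundle; see \S\ref{ss:ordinary}.

\subsection{Quadratic HPD}

A \emph{standard family of quadrics} over $\bP(V)$ consists of a vector bundle $U$, a quadratic form $q$ that is nonzero on each fiber, and a linear map $f\colon U\to V$ that vanishes at no point of $Q=\{q=0\}\subset\bP(U)$. This is a phase from $V$ to $0$. When $2$ is invertible it is nondegenerate, and so defines a Lagrangian subbundle $\Lambda_Q\subset V\oplus V^\vee$. We call a standard family $Q'$ over $\bP(V^\vee)$ \emph{dual} to $Q$ if
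\[
\Lambda_{Q'}=J\Lambda_Q\qquad\text{and}\qquad\dim(Q/S)+\dim(Q'/S)\equiv\rk V\pmod 2.
\]
Over an algebraically closed field this is the generalized duality of \cite{KP}. In a family, the rank, the span and the type (embedding or double covering) may all jump. We write $\cS_\pm$ for the two Clifford bundles on $Q$, defined in \eqref{eq:cliff}.

\begin{theorem}[Theorems \ref{thm:geom} and \ref{thm:quad}]\label{intro:quad}
Suppose $2$ is invertible on $S$. Let $X\to\bP(V)$ and $X^\hpd\to\bP(V^\vee)$ be an HPD pair of moderate Lefschetz varieties, smooth and proper over $S$, with centers $\cA_0$ and $\cA_0^\hpd$. Let $Q$ and $Q'$ be dual standard families with $\dim(Q/S)\ge\length(X^\hpd)$ and $\dim(Q'/S)\ge\length(X)$. Then the subcategories
\[
\langle\cA_0\otimes\cS_\pm\rangle\subset\Perf(X\times_{\bP(V)}Q)
\quad\text{and}\quad
\langle\cA_0^\hpd\otimes\cS'_\pm\rangle\subset\Perf(X^\hpd\times_{\bP(V^\vee)}Q')
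\]
are equivalent \'etale locally on $S$. If $X^\hpd$ avoids the locus $\{f^\vee=0\}$, then the first subcategory is the distinguished semiorthogonal component \eqref{eq:sodQ}, and symmetrically for the second.
\end{theorem}

The locus $\{f^\vee=0\}$ is swept out by the vertices of the fibers of $Q'$. The equivalence itself needs no hypothesis on supports.

\begin{remark}
The two inequalities say that no spinor components occur in \cite[Theorem 5.21]{KP}. We use them only to embed our categories into those of the fiber products. The equivalence of Theorem \ref{thm:quad} holds without them. We do not extend to families the statement of \cite[Theorem 5.21]{KP} about categorical resolutions.
\end{remark}

\subsection{Duality of Gushel--Mukai varieties}

Let $\bk$ be algebraically closed of characteristic $0$. A Gushel--Mukai (GM) variety $X$ has a GM category $\cK(X)\subset\Perf(X)$ and Lagrangian data $V_5\subset V_6$, $A\subset\wedge^3V_6$. By \cite[Theorem 1.6]{KP}, smooth generalized partners or duals have equivalent GM categories provided $A$ contains no decomposable vectors. This excludes all special GM surfaces and some ordinary ones, and \cite[Remark 6.6]{KP} asks whether the conclusion holds for them. It does.

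\begin{theorem}[Theorem \ref{thm:smoothGM}]\label{intro:smooth}
If $X$ and $Y$ are smooth GM varieties over $\bk$ which are generalized partners or duals, then $\cK(X)\simeq\cK(Y)$.
\end{theorem}

Smoothness cannot be dropped (Example \ref{ex:fail}). For arbitrary GM varieties the invariant object is the subcategory $\cK^\circ(X)\subset\cK(X)$ generated by $\cS_\pm$ and $\mathcal U^\vee\otimes\cS_\pm$, where $\mathcal U$ is the tautological bundle.

\begin{theorem}[Theorem \ref{thm:allGM}]\label{intro:all}
Let $X$ and $Y$ be families of GM varieties over a $\bk$-scheme $S$, with arbitrary singularities, which are generalized partners or duals. Then $\cK^\circ(X)\simeq\cK^\circ(Y)$ \'etale locally on $S$. Moreover, $\cK^\circ(X)=\cK(X)$ if $A\cap\wedge^3V_5$ contains no decomposable vector at any geometric point of $S$.
\end{theorem}

\subsection{Related work}

The calculus of matrix factorizations of generating functions, including the Legendre transform $\fF$, is due to Kapustin and Rozansky \cite{KR}. Proposition \ref{prop:lag} is an algebraic form of H\"ormander's equivalence of phase functions \cite{Ho}. HPD was expressed through matrix factorizations in \cite{BDFIK} and \cite{Re}. The closest precedent for Theorem \ref{intro:main}(1) is the affine duality of Rennemo and Segal \cite{RS}, proposed by Hori, for Pfaffian varieties including $\Gr(2,5)$. Our affine cone is an equivariant version of Kuznetsov's categorical resolution \cite{K-res}, and Theorem \ref{thm:geom} is a relative of Orlov's theorem \cite{O-sing}.

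Over a field, and when both Grassmannians avoid the vertices, the argument of \cite{KP} already applies to singular GM varieties. Categorical resolutions for general one-nodal GM varieties are compared in \cite{GRZ}. Dual GM surfaces need not be isomorphic \cite{PS}. Our proof for surfaces is by specialization, and uses the degeneration of ordinary GM varieties to special ones studied in \cite{DK-mod}.

\subsection{Conventions}

The base $S$ is quasi-compact and separated, and $\bP(V)$ parameterizes lines. Functors and fiber products are derived. A quadratic form always means one of the form $\beta(e,e)$ with $\beta$ bilinear; this is no restriction if $S$ is affine or $2$ is invertible.

We use linear categories as in \cite{Pe}, also over quotients of $S$-schemes by split tori and over the periodic categories of \S\ref{ss:koszul}. All these base tensor categories are rigid. Hence, as in \cite[\S\S2--3]{Pe}, a tensor product is generated by pure tensors and satisfies the K\"unneth formula, and tensor products preserve fully faithful functors, adjunctions and semiorthogonal decompositions.

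We shorten $\otimes_{\Perf(\cX)}$ to $\otimes_\cX$ and write $\cHom_S$ for mapping objects in $\mathrm D_{\mathrm{qc}}(S)$. Generation is meant in the sense of thick $S$-linear subcategories. For a section $s$ of a vector bundle, $\cC^{s=0}\subset\cC$ consists of the objects supported on its zero locus. It is generated by products with the Koszul complex of $s$, so its formation commutes with tensor products. We write $\cO_0$ for the structure sheaf of a zero section.

\subsection{Organization of the paper}

Section \ref{s:prelim} collects facts on HPD and Koszul factorizations. In \S\ref{s:cones} we construct cones along phases, and in \S\ref{s:hpd} we compute their duals. Quadrics are treated in \S\ref{s:quad} and GM varieties in \S\ref{s:app}.

\section{Preliminaries}\label{s:prelim}

In this section we state the results on HPD that we use, and prove two lemmas on matrix factorizations over an arbitrary base. Throughout, $N=\rk V$ and $H$ is the hyperplane class of $\bP(V)$.

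\subsection{Lefschetz categories}

We follow \cite[\S2.1]{KP}. In particular, a Lefschetz category of length $m$ has a decomposition
\begin{equation}\label{eq:lef}
\cA=\langle\cA_0,\cA_1(H),\dots,\cA_{m-1}((m-1)H)\rangle,\qquad\cA_0\supset\cA_1\supset\cdots,
\end{equation}
with right admissible components, and it is moderate if $m<N$. We assume $\cA\ne0$ and let $r(\cA)$ be the number of $i\ge0$ with $\cA_i=\cA_0$.

Let $\delta\colon\mathbf H\to\bP(V)\times\bP(V^\vee)$ be the incidence divisor and $\pi\colon\mathbf H\to\bP(V)$ the projection. The category $\cA^\hpd\subset\cA_{\mathbf H}$ consists of the objects $C$ with $\delta_*C\in\cA_0\otimes\Perf(\bP(V^\vee))$. We write $\gamma^*$ for the left adjoint of its inclusion.

\begin{theorem}[{\cite[Theorem 8.7]{Pe}}]\label{thm:perry}
Let $\cA$ be right strong and moderate. Then $\cA^\hpd$ is a moderate Lefschetz category with center $\gamma^*\pi^*\cA_0$ and length $N-r(\cA)$. For a subbundle $L\subset V$ of corank $s$ we have
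$\cA_{\bP(L)}=\langle\cK_L,\cA_s(H),\dots,\cA_{m-1}((m-s)H)\rangle$,
where $\cK_L$ embeds fully faithfully into $\cA^\hpd_{\bP(L^\perp)}$.
\end{theorem}

If $\cA$ is also smooth and proper, so is $\cA^\hpd$, both are strong, and $\cA^{\hpd\hpd}\simeq\cA$; see \cite[Remarks 2.6 and 2.13]{KP}.

Let $U\to V$ be a surjection with kernel $V_0$. The categorical cone $\cC_{V_0}(\cA)$ consists of the objects of $\cA\otimes_{\bP(V)}\Perf(\mathrm{Bl}_{\bP(V_0)}\bP(U))$ whose restriction to the exceptional divisor lies in $\cA_0\otimes\Perf(\bP(V_0))$. By \cite[Theorem 3.21]{KP} it is a Lefschetz category with components $\cA_{\max(0,\,i-\rk V_0)}$ for $i\ge0$. It is right strong and moderate if $\cA$ is.

\subsection{Koszul factorizations}\label{ss:koszul}

Let $\cX$ be a stack as above with a line bundle $\cL$. Put $\cR=\bigoplus_{n\in\bZ}\cL^n[-2n]$, and let $\cP(\cX)$ be the category of compact $\cR$-modules in $\mathrm D_{\mathrm{qc}}(\cX)$. If $\cX=\cY\times B\Gm$ and $\cL$ has weight $1$ on the second factor, then
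\begin{equation}\label{eq:unfold}
\Perf(\cY)\xrightarrow{\ \sim\ }\cP(\cX).
\end{equation}

Let $\cE$ be a vector bundle, $s$ a section of $\cE$, and $\sigma$ a section of $\cE^\vee\otimes\cL$. The \emph{Koszul factorization} $\{s,\sigma\}$ is $\wedge(\cE^\vee[1])\otimes\cR$ with the operator $\iota_s+\sigma\wedge$, whose square is $\sigma(s)$. The dg algebra $\cEnd_\cR\{s,\sigma\}$ is the Clifford algebra of $\cE\oplus(\cE^\vee\otimes\cL)$ with differential $[s+\sigma,-]$. This differential lowers the Clifford filtration. So the algebra is K-flat, and its naive pullbacks and tensor products are the derived ones.

We let $\MF\{s,\sigma\}$ be the category of compact modules over this algebra, and we denote the free module again by $\{s,\sigma\}$ (compare \cite{Dy}). This category is $\cP(\cX)$-linear and supported on $s=\sigma=0$. Its formation commutes with base change and tensor products, and $\MF\{s,\sigma\}=\MF\{\sigma,s\}$.

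\begin{lemma}\label{lem:morita}
Suppose $s$ lies in a subbundle $\cE_0\subset\cE$, and let $\sigma_0=\sigma|_{\cE_0}$. Then
\[
\MF\{s,\sigma\}\simeq\MF\{s,\sigma_0\}^{\sigma=0}.
\]
This equivalence is $\cP(\cX)$-linear, compatible with base change, and transitive in $\cE_0$.
\end{lemma}

\begin{proof}
The functor is given by the bimodule $\cHom_\cR(\{s,\sigma_0\},\{s,\sigma\})$, and composition of homomorphisms gives transitivity. By flat descent we may prove the statement locally for the categories of all modules, and then pass to compact objects. Locally $\cE=\cE_0\oplus\cE_1$ and $\{s,\sigma\}=\{s,\sigma_0\}\otimes P$, where $P$ is the ordinary Koszul complex of $\sigma|_{\cE_1}$. A perfect complex $P$ is a compact generator of the complexes supported on its support. So these complexes are the same as $\cEnd(P)$-modules. Tensoring with $\cEnd_\cR\{s,\sigma_0\}$-modules finishes the proof.
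\end{proof}

Taking $\cE_0=0$ gives $\MF\{0,\sigma\}\simeq\cP(\cX)^{\sigma=0}$. Hence for any $\cY\to\cX$ on which $s$ vanishes there is a \emph{restriction functor}
\[
\rho\colon\MF\{s,\sigma\}\to\cP(\cY),
\]
compatible with the equivalences of Lemma \ref{lem:morita}. The next lemma is a form of Kn\"orrer periodicity; compare \cite{Is,Sh}.

\begin{lemma}\label{lem:knorrer}
Let $p\colon\mathrm{Tot}(\cE^\vee\otimes\cL)\to\cX$ be the projection and $\nu$ the tautological section. Then $\MF\{p^*s,\nu\}\simeq\cP(Z(s))$ over $\cP(\cX)$, where $Z(s)$ is the derived zero locus.
\end{lemma}

\begin{proof}
The operators of exterior multiplication form a dg subalgebra of $p_*\cEnd_\cR\{p^*s,\nu\}$, namely the Koszul algebra of $s$ over $\cR$. Locally, the whole algebra is as a complex the tensor product of this subalgebra with the Koszul complex of the variables $\nu_i$ in $\cO[\nu_1,\nu_2,\dots]$. So the inclusion is a quasi-isomorphism. Since $p$ is affine, the lemma follows.
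\end{proof}

\section{Cones along Lagrangian correspondences}\label{s:cones}

In this section we set up the calculus of phases, and then construct the vertex categories on which phases act.

We treat two settings at once. In the \emph{bigraded} setting $G=\Gm^2$, with basic characters $\chi_1,\chi_2$. In the \emph{graded} setting $G=\Gm$ and $\chi_1=\chi_2=\id$. In both, $\cL$ is given by $\chi_1\chi_2$, bundles are sums of pieces of weights $\chi_1$ and $\chi_2$, linear maps are equivariant, and quadratic forms have weight $\chi_1\chi_2$. We give $V$ the weight $\chi_1$, and we grade duals so that pairings have weight $\chi_1\chi_2$. Bigraded statements yield graded ones by base change along the diagonal. We write $\cP(V)=\cP([V/G])$, and a \emph{category over $V$} is a $\cP(V)$-linear category.

\subsection{Phases}

For $W(e)=\beta(e,e)$ put
\[
\MF(E,W)=\MF\{e,\beta(e,-)\}\qquad\text{on }[E/G].
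\]
Two choices of $\beta$ differ by an alternating form $\omega$. Multiplication by $\exp(\pm\omega)$, defined by the divided powers of the exterior algebra, identifies the two factorizations.

For a phase $\Phi=(E,a,b,W)$ we write $\MF(\Phi)$ for $\MF(E,W)$ regarded as a category over $V\oplus V'$. For a category $\cT$ over $V$ we put $\Phi_*\cT=\cT\otimes_{\cP(V)}\MF(\Phi)$. Since $\MF(V,0)=\cP(V)^{x=0}$, the phase $(V,\id,\id,0)$ acts trivially on categories supported on the zero section.

\begin{lemma}\label{lem:reduce}
Suppose $E=\bar E\oplus I$ and $W(\bar e+i)=\bar W(\bar e)+\langle s(\bar e),i\rangle$ for a linear map $s\colon\bar E\to I^\vee$. Then, over $\bar E$, the category $\MF(E,W)$ is the base change of $\MF(\bar E,\bar W)$ to $Z(s)$. If $s$ is surjective, it is $\MF(\ker s,\bar W)$.
\end{lemma}

\begin{proof}
The Koszul factorization of $W$ is that of $\bar W$ tensored with $\{i,s\}$. So Lemma \ref{lem:knorrer} gives the first claim. For the second, apply Lemma \ref{lem:morita} to the subbundle $\ker s\subset\bar E$. The support condition is automatic, because $\sigma$ vanishes on the zero section.
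\end{proof}

We call the second statement \emph{reduction along $I$}. If $\Psi=(E',a',b',W')$ is a phase from $V'$ to $V''$, define
\[
\Psi\circ\Phi=\bigl(E\oplus E'\oplus V'^\vee,\ a,\ b',\ W(e)+W'(e')+\eta(a'e'-be)\bigr).
\]
The product $\MF(\Phi)\otimes_{\cP(V')}\MF(\Psi)$ is the base change of $\MF(E\oplus E',W+W')$ to $Z(a'e'-be)$. So Lemma \ref{lem:reduce} gives
\begin{equation}\label{eq:comp}
(\Psi\circ\Phi)_*\simeq\Psi_*\circ\Phi_*.
\end{equation}
If $a'$ or $b$ is surjective, it also lets us replace $\Psi\circ\Phi$ by $(E\times_{V'}E',a,b',W+W')$.

\begin{proposition}\label{prop:lag}
Work in the graded setting, and suppose $2$ is invertible on $S$.
\begin{enumerate}
\item Zariski locally, every Lagrangian correspondence is $\Lambda_\Phi$ for a nondegenerate phase $\Phi$, whose rank may have either parity.
\item If $\Phi_1,\Phi_2$ are nondegenerate, $\Lambda_{\Phi_1}=\Lambda_{\Phi_2}$, and the ranks have equal parity, then $\MF(\Phi_1)\simeq\MF(\Phi_2)$ \'etale locally on $S$.
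\item If $\Phi,\Psi$ are nondegenerate and $\Lambda_\Phi$ is the graph of an isomorphism, then $\Psi\circ\Phi$ is nondegenerate with correspondence $\Lambda_\Psi\circ\Lambda_\Phi$.
\item If $\Phi$ is nondegenerate, then so is $\Phi^\hpd$, and $\Lambda_{\Phi^\hpd}=J\Lambda_\Phi J^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), assume $S$ affine, rename $V\oplus V'$ as $V$, and put $f=(a,b)$. After a change of sign, $\Lambda=\{(fe,\xi)\mid dW(e)=f^\vee\xi\}$. Nondegeneracy says that $(dW,-f^\vee)\colon E\oplus V^\vee\to E^\vee$ is surjective, and its kernel then maps isomorphically onto $\Lambda$.

(1) At a point of $S$, the Lagrangian induces a quadratic form on its projection to $V$. Choose a form $h$ on $V$ whose restriction differs from it by a nondegenerate form. Near the point, $\Lambda$ is transverse to the graph of $dh$. Hence $\Lambda=\{(x,dh(x)+\eta)\mid x=dg(\eta)\}$ for a form $g$ on $V^\vee$. Take $E=V\oplus V^\vee$, $f=\mathrm{pr}_1$ and $W=h(x)+\eta(x)-g(\eta)$. Adding the square of a new variable changes the parity.

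(2) Replace $(E,f,W)$ by $(E\oplus V\oplus V^\vee,\ x,\ W(e)+\eta(x-fe))$. This preserves $\Lambda$, nondegeneracy and parity, and it preserves the category by reduction along $V^\vee$. So we may assume that $f_1,f_2$ are surjective, with kernels $Z_1,Z_2$ of ranks $z_1,z_2$.

On $F=E_1\times_VE_2$ consider the form $W_1-W_2$. Its radical consists of the pairs with $dW_i(e_i)=f_i^\vee\xi$ for a common $\xi$. This is a subbundle isomorphic to $\Lambda$, and it injects into each $E_i$. So $T=F/\Lambda$ carries a nondegenerate form $W_T$ and has rank $z_1+z_2$. The map
\[
j\colon F\to E_2\oplus T,\qquad(e_1,e_2)\mapsto(e_2,[e_1,e_2]),
\]
is injective on fibers and pulls $W_2+W_T$ back to $W_1(e_1)$. Therefore $I=j(0\times Z_2)$ is isotropic, orthogonal to $j(F)$, and killed by $f_2$. By nondegeneracy the polar map $E_2\oplus T\to I^\vee$ is surjective. Counting ranks gives $I^\perp=j(F)$, and so $I^\perp/I=(E_1,W_1)$. Choose a complement to $I$ and reduce along $I$ to get
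\[
\MF(E_1,W_1)\simeq\MF(E_2\oplus T,W_2+W_T)
\]
over $V$. As $T$ has even rank, it is \'etale locally hyperbolic, and one more reduction removes it.

(3) For $\Psi\circ\Phi$, the equations \eqref{eq:Lambda} read
\[
dW(e)+a^\vee\xi=b^\vee\eta,\qquad be=a'e',\qquad dW'(e')+a'^\vee\eta=b'^\vee\xi''.
\]
They define the composite correspondence. If $ae$, $\xi$, $b'e'$ and $\xi''$ vanish, then $(be,\eta)=0$ because $\Lambda_\Phi$ is a graph. Then $e=e'=0$ by nondegeneracy.

(4) For $\Phi^\hpd$, with covectors $y\in V$ and $y'\in V'$, the equations read $y=ae$, $y'=be$ and $dW(e)-a^\vee\eta=-b^\vee\eta'$. Both claims follow.
\end{proof}

\subsection{Affine cones}

Let $\Theta=[\mathbf A^1/\Gm]$, with coordinate $u$ and divisor $D=\{u=0\}$. The blowup of the zero section of $\bV=[V/\Gm]$ is
\[
\mu\colon\bP(V)\times\Theta\to\bV,\qquad(\ell,u)\mapsto u\ell,\qquad\mu^*\cO(1)=\cO(H+D).
\]
We write $\eps\colon\bP(V)\times B\Gm\to\bP(V)\times\Theta$ for the exceptional divisor, identified so that $\mu\circ\eps$ is the second projection.

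\begin{definition}
Let $\cA$ be a $\bP(V)$-linear category with an $S$-linear subcategory $\cA_0$. The \emph{affine cone} $\hA\subset\cA\otimes\Perf(\Theta)$ is the $\bV$-linear subcategory generated by the objects $E(j)=E(jH)\boxtimes\cO(jD)$, for $E\in\cA_0$ and $j\in\bZ$. The \emph{vertex category} is $\cT(\cA)=\hA\otimes_\bV\MF(V,0)$, and the \emph{cone along $\Phi$} is
\[
\cC_\Phi(\cA)=\Phi_*\cT(\cA)=\hA\otimes_\bV\MF(\Phi).
\]
\end{definition}

In the bigraded setting, $\cT(\cA)=\hA^{x=0}$ by \eqref{eq:unfold}. If $\cA_0$ is a Lefschetz center, then $\hA$ restricts to $\cA$ over $\bP(V)\subset\bV$. For $E,F\in\cA_0$ we have
\begin{equation}\label{eq:homs}
\cHom_S(E,F(j))=\cHom_S(E,F(jH))\ \text{ for }j\ge0,\qquad\cHom_S(E,F(j))=0\ \text{ for }j<0.
\end{equation}

\begin{lemma}\label{lem:window}
Suppose $\cA$ has a decomposition \eqref{eq:lef}. Let $\cM$ be a $\bV$-linear category, with base changes $\mu^*\cM$ to the blowup and $\cM_0$ to the zero section. Then
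\[
\hA\otimes_\bV\cM=\{F\in\cA\otimes_{\bP(V)}\mu^*\cM\mid\eps^*F\in\cA_0\otimes\cM_0\}.
\]
\end{lemma}

\begin{proof}
Let $\eps_!$ be the left adjoint of $\eps^*$. Let $\cN$ be generated by $\eps_!({}^\perp\cA_0\otimes\Perf(B\Gm))$. By adjunction, the pair $(\hA,\cN)$ is semiorthogonal. The category $\cA\otimes\Perf(\Theta)$ is generated by the twists of $F(iH)\boxtimes\cO$ for $F\in\cA_i$. For $i\ge1$ there is a triangle
\[
\eps_!(F(iH))\to F(iH)\boxtimes\cO\to\bigl(F((i-1)H)\boxtimes\cO\bigr)(1).
\]
Since $\cA_i\subset\cA_{i-1}$, induction gives a $\bV$-linear decomposition $\cA\otimes\Perf(\Theta)=\langle\hA,\cN\rangle$. After tensoring with $\cM$, the first component is the right orthogonal of $\eps_!({}^\perp\cA_0\otimes\cM_0)$, which is the stated subcategory.
\end{proof}

For a quadratic form $q$ on $V$, Lemma \ref{lem:morita} applied to the tautological line gives
\begin{equation}\label{eq:blow}
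\mu^*\MF(V,q)\simeq\MF\{u,uq\},
\end{equation}
where on the right $q$ is a section of $\cO(2H)$. Under this equivalence $\eps^*$ becomes the functor $\rho$ of restriction to $u=0$.

\begin{lemma}\label{lem:recognize}
Let $\cC$ be a $\bV$-linear category generated by the twists of an $S$-linear subcategory $\cB_0$. Suppose that for $E,F\in\cB_0$ the object $\cHom_S(E,F(j))$ vanishes when $j<0$, and is unchanged by restriction to $\bP(V)$ when $j\ge0$. Then $\cC$ is the affine cone of $(\cC_{\bP(V)},\cB_0)$.
\end{lemma}

\begin{proof}
Let $\cC'\subset\cC\otimes\Perf(\Theta)$ be generated by the categories $\cB_0(j)\boxtimes\cO(jD)$. It is $\bV$-linear through the multiplication $\bV\times\Theta\to\bV$. Restriction to $u\ne0$ is a linear functor from $\cC'$ to $\cC$. Restriction to $\bP(V)\times\Theta$ is a linear functor from $\cC'$ to the affine cone. Both match the generators and, by hypothesis, the mapping objects between them.
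\end{proof}

\begin{lemma}\label{lem:pull}
Let $\cA$ be a Lefschetz category and $f\colon U\to V$ a linear map such that $l=\rk U+r(\cA)-N$ is positive. Put $\cB=\hA\otimes_\bV\Perf(\bP(U))$, and let $\cB_0$ be the image of $\cA_0$. Then $\cB_0\simeq\cA_0$,
\[
\hA\otimes_\bV\Perf([U/\Gm])\simeq\hB,\qquad\text{and}\qquad\cHom_S(\cB_0(jH),\cB_0)=0\ \text{ for }0<j<l.
\]
If $f$ is surjective, then $\cB=\cC_{\ker f}(\cA)$.
\end{lemma}

\begin{proof}
Put $r=r(\cA)$. For $E,F\in\cA_0$ consider the graded $\Sym V^\vee$-module $R=\bigoplus_j\cHom_S(E,F(j))$. After base change it becomes $R_U=R\otimes_{\Sym V^\vee}\Sym U^\vee$. This vanishes in negative degrees and agrees with $R$ in degree $0$.

Let $\Gamma$ denote local cohomology along a zero section. By \eqref{eq:homs} and \eqref{eq:lef}, $\Gamma R$ lives in degrees $\le-r$. By the Koszul resolution, $R\otimes\cO_0=\Gamma R\otimes\cO_0$ lives in degrees $\le N-r$. This is also the fiber of $R_U$ at the zero section. Now $\Gamma\Sym U^\vee$ has an exhaustive filtration whose quotients are shifted bundles on the zero section, placed in degrees $\le-\rk U$. Hence $\Gamma R_U$ lives in degrees $\le-l$. So restriction to $\bP(U)$ does not change $R_U$ in degrees $>-l$. This gives the vanishing, and Lemma \ref{lem:recognize} applies.

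If $f$ is surjective, the base change of $\mu$ to $\bP(U)$ is the blowup of $\bP(\ker f)$. The last claim is then Lemma \ref{lem:window} for $\cM=\Perf(\bP(U))$.
\end{proof}

\begin{lemma}\label{lem:reconstruct}
In the bigraded setting, $\hA$ is equivalent to the category of $F\in\Ind\cT(\cA)$ for which $F\otimes\cO_0$ is compact. Hence, for Lefschetz categories, a linear equivalence $\cT(\cA)\simeq\cT(\cB)$ induces linear equivalences $\hA\simeq\hB$ and $\cA\simeq\cB$.
\end{lemma}

\begin{proof}
Let $\fm$ be the ideal of the zero section. The functor $\Gamma$ identifies the $\fm$-complete objects of $\Ind\hA$ with $\Ind\cT(\cA)$, and does not change $F\otimes\cO_0$. So we must show that $F\in\Ind\hA$ is compact if and only if it is complete and $F\otimes\cO_0$ is compact.

Write $F\le j$ if $\cHom_S(\cA_0(i),F)=0$ for all $i>j$. A compact $F$ satisfies this for some $j$. Then $F\otimes\fm^n\le j-n$, so $\lim F\otimes\fm^n=0$ and $F$ is complete.

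Conversely, let $F$ be complete, with $F\otimes\cO_0$ compact and $\le j$. Then $F=\lim F\otimes\cO/\fm^n\le j$. Let $F_j(j)\to F$ be the counit for the inclusion of $\Ind(\cA_0)(j)$. Its cone is $\le j-1$ by \eqref{eq:homs}. Iterating, we get an exhaustive filtration of $F$ with quotients $F_i(i)$, where $F_i\in\Ind\cA_0$. Thus $\eps^*F=\bigoplus F_i(i)$. This is a summand of the compact object $\eps^*(F\otimes\cO_0)$, because the Koszul differential vanishes on the zero section. So the $F_i$ are compact and almost all zero.
\end{proof}

\section{HPD for cones along Lagrangian correspondences}\label{s:hpd}

The goal of this section is the following theorem, which holds in both settings and in any characteristic. Let $\Phi_V=(V\oplus V^\vee,\mathrm{pr}_1,\mathrm{pr}_2,\xi(x))$, so that $\fF=\Phi_{V*}$.

\begin{theorem}\label{thm:main}
Let $\cA$ be a right strong, moderate Lefschetz category over $\bP(V)$.
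\begin{enumerate}
\item There is an equivalence $\fF(\cT(\cA))\simeq\cT(\cA^\hpd)$ over $V^\vee$.
\item For any phase $\Phi$ from $V$ to $V'$, there is an equivalence $\fF(\cC_\Phi(\cA))\simeq\cC_{\Phi^\hpd}(\cA^\hpd)$ over $V'^\vee$.
\end{enumerate}
\end{theorem}

We first show that the formula defining $\cA^\hpd$, read over $\bV^\vee=[V^\vee/\Gm]$, produces the affine cone of $\cA^\hpd$. We then identify the part of it supported on the zero section by blowing up $\bV$.

\subsection{The affine HPD category}

Let $\delta\colon\cH\to\bP(V)\times\bV^\vee$ be the divisor of the section $w=\xi(\ell)$ of $\cO(H)\boxtimes\cO(1)$, and let $\pi\colon\cH\to\bP(V)$ be the projection. Put
\[
\cD=\{C\in\cA_\cH\mid\delta_*C\in\cA_0\otimes\Perf(\bV^\vee)\}.
\]

\begin{proposition}\label{prop:affine}
There is a $\bV^\vee$-linear equivalence $\cD\simeq\widehat{\cA^\hpd}$.
\end{proposition}

\begin{proof}
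For $F\in\cA$ there is a triangle
\begin{equation}\label{eq:tri}
F(-H)\boxtimes\cO(j-1)\to F\boxtimes\cO(j)\to\delta_*\pi^*F(j).
\end{equation}
Together with \eqref{eq:lef}, it shows that $\delta^*$ is fully faithful on $\cA_i(iH)\otimes\Perf(\bV^\vee)$ for $1\le i\le m-1$, and that the images are semiorthogonal. These embeddings have right adjoints $\alpha_i^!\delta_*$, where $\alpha_i^!$ is right adjoint to the inclusion of $\cA_i(iH)$. The right orthogonal of the images is $\cD$. So $\cD$ is a linear semiorthogonal component, and it restricts to $\cA^\hpd$ over $\bP(V^\vee)$. Its projection $\gamma^*$ kills the twists of $\pi^*\cA_i(iH)$ for $i\ge1$. Hence $\cD$ is generated by the twists of $F^\hpd=\gamma^*\pi^*F$ for $F\in\cA_0$. These objects restrict to the center of $\cA^\hpd$.

Say that an object has weights in a set $I\subset\bZ$ if it is generated by the categories $\pi^*\cA(j)$, respectively $\cA\boxtimes\cO(j)$, with $j\in I$. The projection $\gamma^*$ is the composite of the $m-1$ mutations
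\[
C\mapsto\mathrm{Cone}(\delta^*\alpha_i^!\delta_*C\to C).
\]
By \eqref{eq:tri}, the functor $\delta^*\alpha_i^!\delta_*$ takes weight $j$ to weights $\{j-1,j\}$. For $F\in\cA_0$ it takes $\pi^*F$ to weight $-1$, because $\alpha_i^!F=0$. So the cone of $\pi^*F\to F^\hpd$ has weights in $[1-m,-1]$.

For $E,F\in\cA_0$ we have
\[
\cHom_S(E^\hpd,F^\hpd(j))=\cHom_S(E\boxtimes\cO,\delta_*F^\hpd(j)),
\]
and $\delta_*F^\hpd(j)$ has weights in $[j-m,j]$. For $j<0$ the right side vanishes. For $j\ge0$ all weights exceed $-N$, since $\cA$ is moderate. The bundle $\cO(i)$ has the same cohomology on $\bV^\vee$ and on $\bP(V^\vee)$ when $i>-N$. Thus Lemma \ref{lem:recognize} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(1) It suffices to treat the bigraded setting. The Koszul factorization of $\Phi_V$ is $\{x,\xi\}\otimes\{\xi,0\}$. By symmetry and Lemma \ref{lem:morita} we may drop the second factor, so $\MF(\Phi_V)\simeq\MF\{x,\xi\}$. On the blowup we have $x=u\ell$, and the same lemma gives
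\[
\mu^*\MF\{x,\xi\}\simeq\MF\{u,w\}^{\xi=0}.
\]
The stack $\Theta$ is the total space of a line bundle over $B\Gm$, with tautological section $u$. So Lemma \ref{lem:knorrer} and \eqref{eq:unfold} give equivalences
\[
\MF\{u,w\}=\MF\{w,u\}\simeq\cP(\cH\times B\Gm)\simeq\Perf(\cH),
\]
linear over $\bP(V)\times\bV^\vee$.

The restriction $\rho$ to $u=0$ is given by the module $\{0,w\}$ over the Koszul algebra of $w$. This is the free module twisted by $\cO(H)(1)[-1]$. After we compose the last equivalence with that twist, $\rho$ becomes $\delta_*$. Now Lemma \ref{lem:window} and Proposition \ref{prop:affine} give
\[
\hA\otimes_\bV\MF\{x,\xi\}\simeq\cD^{\xi=0}\simeq\cT(\cA^\hpd).
\]

(2) By (1) and \eqref{eq:comp}, it is enough to compare $\Phi^\hpd\circ\Phi_V$ with $\Phi_{V'}\circ\Phi$. The first may be replaced by the phase on $V\oplus V^\vee\oplus E\oplus V'^\vee$ with form
\[
W(e)+\eta(x-ae)+\eta'(be).
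\]
Reduction along $V^\vee$ gives $(E\oplus V'^\vee,\ a,\ \mathrm{pr}_2,\ W(e)+\eta'(be))$. This is the fiber product form of the second. \qed

\subsection{Ordinary cones}\label{ss:ordinary}

We check that Theorem \ref{thm:main} contains \eqref{eq:KP}. Work in the bigraded setting. Let $\Phi$ be the phase from $\bar V$ to $V$ given by $E=V_\infty^\perp$ and $W=0$. Reduction along $V_\infty^\perp$ turns $\Phi^\hpd$ into the phase given by $V_0^\perp$ and the zero form. By Lemma \ref{lem:pull},
\[
\cC_\Phi(\cA)=\cT(\cC_{V_0}(\cA)/\bP(V)),\qquad\cC_{\Phi^\hpd}(\cA^\hpd)=\cT(\cC_{V_\infty}(\cA^\hpd)/\bP(V^\vee)).
\]
So Theorem \ref{thm:main} and Lemma \ref{lem:reconstruct} give a $\bP(V^\vee)$-linear equivalence \eqref{eq:KP}.

It remains to compare the centers. In the proof of Theorem \ref{thm:main}(1), the functor $\delta_*$ sends $F\otimes\{x,\xi\}$ to $F\boxtimes\{0,\xi\}$, which is a twist of $F\boxtimes\cO_0$. Hence $\cHom_S(E^\hpd(j),F\otimes\{x,\xi\})$ vanishes for all but one $j$, where it is $\cHom_S(E,F)$ up to an invertible factor. So inside the affine cone of an HPD category, the center is the left orthogonal of all but one of the twists of the objects $F\otimes\{x,\xi\}$.

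Locally on $S$ we may split $V=V_0\oplus\bar V\oplus V_\infty^\vee$. Our equivalence is obtained by tensoring $\hA$ with an equivalence
\[
\psi\colon\MF(V_\infty^\perp\oplus V^\vee,\xi(x))\to\MF(\bar V\oplus\bar V^\vee\oplus V_\infty,\bar\xi(\bar x)).
\]
The two centers are cut out, as just described, by $\cA_0\otimes k_1$ and $\cA_0\otimes k_2$. Here $k_1$ is the restriction of $\{x,\xi\}$ and $k_2=\{\bar x,\bar\xi\}\boxtimes\cO_0$. By Lemma \ref{lem:knorrer}, the source and target of $\psi$ are both equivalent over $V_\infty$ to $\MF(V_\infty,0)$, with $k_1$ and $k_2$ going to twists of $\cO_0$. By Lemma \ref{lem:reconstruct}, a linear autoequivalence of this category extends to $\Perf([V_\infty/\Gm])$, so it is multiplication by an invertible object. Thus the centers agree up to a twist $\cO(j)$. The integer $j$ is locally constant on $S$, so the twist can be undone globally.

\section{HPD for quadrics}\label{s:quad}

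In this section we work in the graded setting and interpret phases with $V'=0$ geometrically. Let $(U,q,f)$ be a standard family of quadrics, with $q(e)=\beta(e,e)$ and $d=\dim(Q/S)$. Put
\[
\cK_Q^\circ(\cA)=\hA\otimes_\bV\MF(U,q)\qquad\text{and}\qquad\cA_Q=\cA\otimes_{\bP(V)}\Perf(Q).
\]
Let $\wedge^\pm$ denote the even and odd parts of an exterior algebra. The \emph{Clifford bundles} on $Q$ are the following cokernels on $\bP(U)$:
\begin{equation}\label{eq:cliff}
\cS_\pm=\operatorname{coker}\bigl(\wedge^\mp U^\vee\otimes\cO(-H)\xrightarrow{\ \iota_\ell+\beta(\ell,-)\wedge\ }\wedge^\pm U^\vee\otimes\cO\bigr).
\end{equation}

\begin{theorem}\label{thm:geom}
Let $\cA$ be a Lefschetz category over $\bP(V)$ of length $m$, with $d\ge N-r(\cA)$.
\begin{enumerate}
\item The category $\cK_Q^\circ(\cA)$ is equivalent to the subcategory of $\cA_Q$ generated by $\cA_0\otimes\cS_\pm$. This subcategory is right orthogonal to $\cA_0(jH)$ for $1\le j\le d+r(\cA)-N$.
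\item If $\cA$ is right strong and moderate, and $\cA^\hpd$ is supported over the complement of $\{f^\vee=0\}\subset\bP(V^\vee)$, then
\begin{equation}\label{eq:sodQ}
\cA_Q=\langle\cK_Q^\circ(\cA),\cA_{N-d}(H),\dots,\cA_{m-1}((m+d-N)H)\rangle.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\bP=\bP(U)$ and $i\colon Q\to\bP$. Let $\cB$ be as in Lemma \ref{lem:pull}; here $l\ge2$. Then $\cB_Q=\cA_Q$ and $\cK_Q^\circ(\cA)=\hB\otimes_{[U/\Gm]}\MF(U,q)$. By \eqref{eq:blow}, the latter is a full subcategory of $\cB\otimes_\bP\cM$, where $\cM=\MF\{u,uq\}$ on $\bP\times\Theta$.

\emph{Step 1: the category $\cM$.} For $F\in\cM$ let $F_j=\cHom_\bP(\cO(jD)[-j],\rho F)$. Periodicity identifies $\cO(2D)[-2]$ with $\cO(-2H)$, so $F_{j+2}=F_j(2H)$. Restriction to $u=0$ gives a surjection $\cHom(\{u,uq\},F)\to(\rho F)(D)[-1]$ with contractible kernel. Hence $F\mapsto F_j$ is corepresented by
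\[
P_j=\{u,uq\}((j+1)D)[-j-1].
\]
We have $(P_j)_j=(P_j)_{j+1}=\cO$. The generator of $\cHom_\bP(P_{j+1},P_j)$ is the odd endomorphism of $\{u,uq\}$ with entries $1$ and $-q$, and its square is $-q$. The objects $P_0,P_1$ generate $\cM$ over $\bP$, and their endomorphism algebra lies in degree $0$. Adjusting a sign, we find that $\cM$ is the perfect derived category of diagrams
\[
F_0\to F_1\to F_0(2H)
\]
on $\bP$ in which both composites are $q$. In these terms
\[
P_0=(\cO\xrightarrow{1}\cO\xrightarrow{q}\cO(2H)),\qquad P_1=(\cO(-2H)\xrightarrow{q}\cO\xrightarrow{1}\cO).
\]
A factorization with operator $u\partial$ gives the diagram with arrows $\pm\partial$. So the generator of $\MF(U,q)$ and its twists give, up to shift, the diagrams whose first arrows are the maps in \eqref{eq:cliff} twisted by $\cO(H)$.

\emph{Step 2: projection to $Q$.} The cone of $P_0(-2H)\to P_1$ is $(0\to\cO_Q\to0)$. It is right orthogonal to $P_0$ and has endomorphism algebra $\cO_Q$. Hence
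\[
\cB\otimes_\bP\cM=\langle\cB_Q,\cB\otimes P_0\rangle.
\]
The projection to $\cB_Q$ is $c(F)=\mathrm{Cone}(F_0\otimes P_0\to F)$, and $i_*c(F)=\mathrm{Cone}(F_0\to F_1)$. Checking on $P_0$ and $P_1$, we also find
\begin{equation}\label{eq:coind}
\cHom_S(F,B\otimes P_0)=\cHom_S(F_1,B)\qquad\text{for }B\in\cB.
\end{equation}

Let $\cW$ be the category of $F$ with $F_0\in\cB_0$ and $F_1\in\cB_0(H)$. Since $\cHom_S(\cB_0(H),\cB_0)=0$, formula \eqref{eq:coind} shows that $c$ is fully faithful on $\cW$. Its image is
\begin{equation}\label{eq:image}
c(\cW)=\{C\in\cB_Q\mid i_*C\in\langle\cB_0,\cB_0(H)\rangle\}.
\end{equation}
Indeed, given such a $C$, let $i_*C\to B$ be its projection to $\cB_0$. By \eqref{eq:coind} this gives a map $C\to B\otimes P_0$, whose fiber lies in $\cW$ and projects to $C$.

By Step 1, $\cK_Q^\circ(\cA)\subset\cW$, and $c$ takes its generators to $\cA_0\otimes\cS_\pm(H)$. Twisting by $\cO(-H)$ gives the first claim of (1). The second follows from \eqref{eq:image} and the vanishing in Lemma \ref{lem:pull}.

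\emph{Step 3: generation.} The category $\cB$ is the section of the cone $\cC_U(\cA)$ over $\bP(U\oplus V)$ by the graph of $f$. By \eqref{eq:KP}, the dual section is the base change of $\cA^\hpd$ to $\{f^\vee=0\}$. Under the hypothesis of (2) it vanishes. So Theorem \ref{thm:perry} gives
\[
\cB=\langle\cB_0,\cB_1(H),\cB_2(2H),\dots\rangle,\qquad\cB_j=\cA_{\max(0,\,j+N-d-2)},
\]
with $\cB_1=\cB_0$. Lemma \ref{lem:window} now applies to $\cB$ and yields $\cK_Q^\circ(\cA)=\cW$. The triangle $B(-2H)\to B\to i_*i^*B$ shows that $i^*$ embeds the categories $\cB_j(jH)$, $j\ge2$, as a semiorthogonal sequence of right admissible subcategories. Their right orthogonal is \eqref{eq:image}. Twisting by $\cO(-H)$ gives \eqref{eq:sodQ}.
\end{proof}

\begin{theorem}\label{thm:quad}
Suppose $2$ is invertible on $S$. Let $\cA$ be right strong and moderate, and let $Q,Q'$ be dual standard families of quadrics. Then $\cK_Q^\circ(\cA)\simeq\cK_{Q'}^\circ(\cA^\hpd)$ \'etale locally on $S$.
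\end{theorem}

\begin{proof}
Let $\Phi=(U,f,0,q)$. A vector in the radical of $q$ is isotropic, so $\Phi$ is nondegenerate. Since $V'=0$, Theorem \ref{thm:main} gives $\cK_Q^\circ(\cA)\simeq\cC_{\Phi^\hpd}(\cA^\hpd)$. The phase $\Phi^\hpd$ has Lagrangian $J\Lambda_Q$ and rank $\rk U+N$. So Proposition \ref{prop:lag}(2) lets us replace it by the phase of $Q'$.
\end{proof}

Since $\length(\cA^\hpd)=N-r(\cA)$, Theorem \ref{intro:quad} follows from Theorem \ref{thm:quad} and from Theorem \ref{thm:geom} applied to $X$ and $X^\hpd$.

\section{Applications}\label{s:app}

In this section we prove the two duality theorems for GM varieties. The field $\bk$ is algebraically closed of characteristic $0$, and $S$ is a $\bk$-scheme.

\subsection{Duality of Gushel--Mukai varieties}

Let $V_5$ be a $5$-dimensional space with a volume form. Put $V=\wedge^2V_5$, so that $V^\vee=\wedge^3V_5$. The varieties $\Gr=\Gr(2,V_5)\subset\bP(V)$ and $\Gr^\vee=\Gr(2,V_5^\vee)\subset\bP(V^\vee)$ form an HPD pair. Each has five equal Lefschetz components, namely $\langle\cO,\mathcal U^\vee\rangle$ on $\Gr$ and $\langle\mathcal U,\cO\rangle$ on $\Gr^\vee$; see \cite[\S6.1]{K-hyp} and \cite[Theorem 6.3]{KP}.

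On $\Gr^\vee$, the centers $\langle\mathcal U,\cO\rangle$ and $\langle\cO,\mathcal U^\vee\rangle$ have equivalent affine cones, and hence equivalent vertex categories. Indeed, apply Lemma \ref{lem:recognize} to the first cone with the generators $\cO$ and $\mathcal U(1)$. Its hypotheses hold by \eqref{eq:homs}, because $\mathcal U$ has no cohomology and $\mathcal U(H)\cong\mathcal U^\vee$.

A \emph{family of GM varieties} of dimension $n\ge2$ is given, locally on $S$, by a fiber product $X=\Gr\times_{\bP(V)}Q$ with $n$-dimensional fibers, where $Q$ is a standard family of quadrics of dimension $n+3$. Its GM category $\cK(X)\subset\Perf(X)$ is the $S$-linear right orthogonal of $\cO(jH)$ and $\mathcal U^\vee(jH)$ for $1\le j\le n-2$. By Theorem \ref{thm:geom}(1), it contains
\[
\cK^\circ(X)=\langle\cS_\pm,\mathcal U^\vee\otimes\cS_\pm\rangle\simeq\cK_Q^\circ(\Gr).
\]

Put $V_6=\bk v_0\oplus V_5$. The map $(x,\xi)\mapsto v_0\wedge x+\xi$ identifies $V\oplus V^\vee$ with the symplectic space $\wedge^3V_6$. Up to rescaling $v_0$, the Lagrangian of $X$ from \cite[Theorem 3.6]{DK} is
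\begin{equation}\label{eq:A}
A(X)=\Lambda_Q=\{v_0\wedge fe+\xi\mid dq(e)=-f^\vee\xi\}.
\end{equation}
Two families $X,Y$ with dimensions of equal parity are \emph{generalized partners} if, locally on $S$, some isomorphism $V_6(X)\cong V_6(Y)$ identifies $A(X)$ with $A(Y)$. They are \emph{generalized duals} if instead some isomorphism $V_6(X)^\vee\cong V_6(Y)$ identifies $A(X)^\perp$ with $A(Y)$.

The duality comes from the following symmetry of the Grassmannian.

\begin{proposition}\label{prop:sl6}
Let $g\in\mathrm{SL}(V_6)(S)$. Zariski locally on $S$, there is a nondegenerate phase $\Phi_g$ from $V$ to $V$, of even rank, such that $\Lambda_{\Phi_g}$ is the graph of $\wedge^3g$ and $\Phi_{g*}\cT(\Gr)\simeq\cT(\Gr)$.
\end{proposition}

\begin{proof}
Locally, $g$ is a product of elements of two kinds. Those of the first kind fix $V_5$ and send $v_0$ to $v_0+v$, with $v\in V_5$. Those of the second kind fix $v_0$ and send $v\in V_5$ to $v+\lambda(v)v_0$, with $\lambda\in V_5^\vee$. By \eqref{eq:comp} and Proposition \ref{prop:lag}(3), it suffices to treat these.

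An element of the first kind acts by $(x,\xi)\mapsto(x,\xi+dh(x))$, where $h(x)=\frac12v\wedge x\wedge x$. Take $\Phi_g=(V,\id,\id,h)$. By Lemma \ref{lem:window} and \eqref{eq:blow}, $\Phi_{g*}\cT(\Gr)$ is the subcategory of $\MF\{u,uh\}$ on $\Gr\times\Theta$ defined by the condition $\rho F\in\cA_0\otimes\cP(B\Gm)$. But $h$ is a Pl\"ucker quadric, so it vanishes on $\Gr$. The description is therefore the same as for $h=0$.

An element of the second kind acts by $(x,\xi)\mapsto(x-dh'(\xi),\xi)$, where $h'(\xi)=-\frac12(\iota_\lambda\xi)\wedge\xi$ vanishes on $\Gr^\vee$. Let $\Phi_V^-$ be the phase from $V^\vee$ to $V$ with form $-\xi(x)$. It is inverse to $\Phi_V$ by Lemma \ref{lem:reduce}. Take
\[
\Phi_g=\Phi_V^-\circ(V^\vee,\id,\id,h')\circ\Phi_V.
\]
By Theorem \ref{thm:main}, $\Phi_V$ takes $\cT(\Gr)$ to $\cT(\Gr^\vee)$. The middle phase fixes this category by the previous paragraph.
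\end{proof}

\begin{theorem}\label{thm:allGM}
If $X$ and $Y$ are families of GM varieties which are generalized partners or duals, then $\cK^\circ(X)\simeq\cK^\circ(Y)$ \'etale locally on $S$. If $A(X)\cap\wedge^3V_5$ contains no decomposable vector at any geometric point, then $\cK^\circ(X)=\cK(X)$.
\end{theorem}

\begin{proof}
Let $\Psi$ be a nondegenerate phase from $V$ to $0$. By Proposition \ref{prop:sl6}, the phase $\Psi\circ\Phi_g$ has Lagrangian $g^{-1}\Lambda_\Psi$, has the same parity as $\Psi$, and gives the same cone over $\Gr$. Scalars act trivially on Lagrangians, and \'etale locally every element of $\mathrm{GL}(V_6)$ is a scalar times an element of $\mathrm{SL}(V_6)$. By Proposition \ref{prop:lag}(2), $\cC_\Psi(\Gr)$ therefore depends, \'etale locally, only on the parity of $\Psi$ and the $\mathrm{GL}(V_6)$-orbit of $\Lambda_\Psi$. This settles the case of partners.

If $\Psi$ is the phase of $X$, then $\cK^\circ(X)\simeq\cC_{\Psi^\hpd}(\Gr^\vee)$ by Theorem \ref{thm:main}. The phase $\Psi^\hpd$ has the same parity as $\Psi$, since $N=10$. Its Lagrangian $J\Lambda_\Psi\subset V^\vee\oplus V$ is $A(X)^\perp$. So the case of duals follows from the previous paragraph, applied to $\Gr^\vee$.

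For the last claim, suppose $fe=0$ in \eqref{eq:A}. Then $2q(e)=-\xi(fe)=0$, so $e=0$. Thus $A(X)\cap\wedge^3V_5=\ker f^\vee$ at each point, and Theorem \ref{thm:geom}(2) applies.
\end{proof}

\begin{example}\label{ex:fail}
Theorem \ref{thm:allGM} is false with $\cK$ in place of $\cK^\circ$. Take a general $6$-dimensional subspace $W\subset V$ with a general quadratic form $q$. The double cover $X$ of $\Gr\cap\bP(W)$ branched along $q$ is a smooth GM surface. The inverse form $q^{-1}$ is a form on $V^\vee$ with kernel $W^\perp$. The double cover $Y$ of $\Gr^\vee$ branched along $q^{-1}$ is a GM sixfold, and it is a generalized dual of $X$. It is singular over the five points of $\Gr^\vee\cap\bP(W^\perp)$. If $\cK(Y)$ were equivalent to $\cK(X)=\Perf(X)$, then $\cK(Y)$, and hence $\Perf(Y)$, would have a strong generator. This would force $Y$ to be regular \cite[Theorem 3.27]{O-glue}.
\end{example}

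\subsection{Gushel--Mukai surfaces}

For a smooth surface with decomposable vectors, Theorem \ref{thm:allGM} describes only a subcategory of $\Perf(X)$. We reach the whole category by deforming the pair $(X,Y)$.

By \eqref{eq:A}, a GM surface is either ordinary with $\dim(A\cap\wedge^3V_5)=3$, or special with $\dim(A\cap\wedge^3V_5)=4$. In both cases it is determined by $(A,V_5)$. It lies in $\bP(U)=\bP^6$, where it is locally defined by $q$ and the pullbacks of three equations of $\Gr$. The first lemma is implicit in \cite[\S3]{DK}.

\begin{lemma}\label{lem:dec}
If $X$ is a smooth GM surface, then every decomposable vector of $A(X)$ lies in $\wedge^3V_5$.
\end{lemma}

\begin{proof}
Any other decomposable vector has the form $(v_0+v)\wedge x$ with $[x]\in\Gr$. Then $\xi=v\wedge x$ is conormal to $\Gr$ at $x$. By \eqref{eq:A}, there is $e$ with $fe=x$ and $dq(e)=-f^\vee\xi$. Hence $2q(e)=-\xi(x)=0$. So $[e]\in X$, and the differentials of the four equations are dependent there.
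\end{proof}

\begin{lemma}\label{lem:family}
Let $(A_s,V_{5,s})$ be a holomorphic family over a disc, with $\dim(A_s\cap\wedge^3V_{5,s})\ge3$ for all $s$. Suppose its central member comes from a smooth GM surface $X$. After shrinking the disc and taking a ramified cover, there is a smooth projective family of GM surfaces with these data and central fiber $X$.
\end{lemma}

\begin{proof}
We may assume $V_5$ and $v_0$ are constant. Let $a\colon A\to V$ and $\xi\colon A\to V^\vee$ be the projections, and let $I\subset A$ be the kernel of the sheaf map $a$. The form $\beta(e,e')=-\frac12\xi(e)(ae')$ is symmetric and descends to $A/I$. If $a$ has constant rank $7$, take $U=A/I$. If it has constant rank $6$, add the square of a new variable.

Otherwise $a$ has rank $7$ for $s\ne0$ and rank $6$ at $0$. After a double cover, $A/I$ has a basis $e_1,\dots,e_7$ with $ae_7=s^{2t}y$ and $t>0$, where $ae_1,\dots,ae_6,y$ are independent at $0$. At $s=0$, the annihilator of $\langle ae_1,\dots,ae_6\rangle$ is spanned by $\xi(I)$ and $\xi(e_7)$. Since $\xi(I)$ kills $y$, the function $\xi(e_7)(y)$ is a unit. Take
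\[
U=\langle e_1,\dots,e_6,s^{-t}e_7\rangle.
\]
Both $a$ and $\beta$ are regular on $U$. At $s=0$ the last basis vector spans $\ker a$, is orthogonal to the others, and is not isotropic. So the central fiber is the special surface $X$.

In all cases the family is locally defined by four equations in a $\bP^6$-bundle, and its central fiber is a smooth surface. Hence it is smooth near $s=0$.
\end{proof}

Let $\mathbf L$ be the Lagrangian Grassmannian of $\wedge^3V_6$, of dimension $55$. Let $\mathbf F\cong\bP^5$ be the family of Lagrangians $\wedge^3V_5$. For partners put $\mathbf F'=\mathbf F$. For duals let $\mathbf F'\cong\bP^5$ be the family of Lagrangians $v\wedge\wedge^2V_6$. Note that the isomorphism $\wedge^3V_6^\vee\cong\wedge^3V_6$ preserves decomposable vectors, takes $A^\perp$ to $A$, and takes $\wedge^3(v^\perp)$ to $v\wedge\wedge^2V_6$. Put
\[
Z=\{(A,L,L')\in\mathbf L\times\mathbf F\times\mathbf F'\mid L\ne L',\ \dim(A\cap L)\ge3,\ \dim(A\cap L')\ge3\}.
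\]
Let $Z_{\mathrm{dec}}\subset Z$ be the closed subset where $A\cap L\cap L'$ contains a decomposable vector.

\begin{lemma}\label{lem:count}
The subset $Z_{\mathrm{dec}}$ contains no irreducible component of $Z$.
\end{lemma}

\begin{proof}
Locally, each of the two conditions on $A$ says that a symmetric matrix has corank at least $3$. So every component of $Z$ has dimension at least $65-6-6=53$. We show that $\dim Z_{\mathrm{dec}}\le52$.

The choice of a decomposable line $[\omega]$ and of $L,L'$ containing it depends on $9+2+2=13$ parameters. Pass to the $18$-dimensional space $\omega^\perp/\omega$. The images $\bar L,\bar L'$ meet in dimension $e=3$ for partners and $e=5$ for duals. The image $\bar A$ contains planes $I\subset\bar L$ and $I'\subset\bar L'$, which must be orthogonal. Put $j=\dim(I\cap I')$. The Lagrangians containing $I+I'$ form a family of dimension $15$, $21$ or $28$ for $j=0,1,2$.

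Let $j=0$ and put $i=\dim(I\cap\bar L')$. For $i=0,1,2$, the plane $I$ depends on at most $14$, $e+6$ or $2(e-2)$ parameters. The plane $I'$ lies in $I^\perp\cap\bar L'$, which has dimension $7+i$, so it depends on $10+2i$ parameters. The total is at most $24+15=39$.

Let $j=1$. The common line depends on at most $4$ parameters. The pair $(I,I')$ then lies on a hypersurface in $\bP^7\times\bP^7$, because the pairing of $\bar L$ with $\bar L'$ is nonzero. The total is at most $4+13+21=38$.

For $j=2$ the total is at most $6+28=34$. Hence $\dim Z_{\mathrm{dec}}\le13+39=52$.
\end{proof}

\begin{theorem}\label{thm:smoothGM}
If $X$ and $Y$ are smooth GM varieties over $\bk$ which are generalized partners or duals, then $\cK(X)\simeq\cK(Y)$.
\end{theorem}

\begin{proof}
If the Lagrangian has no decomposable vectors, this is \cite[Theorem 1.6]{KP}, and also a case of Theorem \ref{thm:allGM}. A smooth GM variety of dimension at least $3$ has no decomposable vectors \cite[Theorem 3.16]{DK}. So we may assume that $X$ and $Y$ are K3 surfaces, and we must show that $\Perf(X)\simeq\Perf(Y)$.

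The data are defined over a countable algebraically closed subfield $\bk_0$, which we embed in $\mathbf C$. A Fourier--Mukai equivalence over $\mathbf C$ spreads out and specializes to one over $\bk_0$. So we may take $\bk=\mathbf C$.

Let $(A,L,L')$ be the triple given by $X$ and $Y$. If $L=L'$, then $X\cong Y$. Otherwise the triple is a point of $Z$. By Lemma \ref{lem:count}, there is a holomorphic disc $\Delta\to Z$ centered at it such that $\Delta\setminus\{0\}$ avoids $Z_{\mathrm{dec}}$. By Lemma \ref{lem:family}, we may assume that $X$ and $Y$ extend to smooth families $X_s,Y_s$ with data $(A_s,L_s,L_s')$. By Lemma \ref{lem:dec}, any decomposable vector of $A_s$ lies in $L_s\cap L'_s$. So for $s\ne0$ there is none, and $\Perf(X_s)\simeq\Perf(Y_s)$ by the first paragraph.

Two complex projective K3 surfaces are derived equivalent if and only if their Mukai lattices are Hodge isometric \cite{O-K3}. Trivialize both Mukai lattices over $\Delta$. There are countably many isometries between them, and each is a Hodge isometry on a closed analytic subset of $\Delta$. These subsets cover $\Delta\setminus\{0\}$, so one of them is all of $\Delta$. At $s=0$ this gives $\Perf(X)\simeq\Perf(Y)$.
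\end{proof}

\end{document}
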